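# Density-matrix spectra of arbitrary order: pair condensates and the particle entanglement of the fermionic Tonks–Girardeau gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-body density matrix of the fermionic Tonks–Girardeau (FTG) gas was recently diagonalized. We extend this result in two ways. First, we diagonalize the density matrices of every order for any condensate of fermion pairs with distinct amplitudes. The eigenvectors are Richardson–Gaudin states, each eigenvalue is a single residue, and the solution is complete. Second, we determine the distribution of the FTG eigenvalues when the order $r$ is a finite fraction of the particle number $N$. We obtain the von Neumann entropy and all finite Rényi entropies up to a bounded remainder, and the largest eigenvalue up to a bounded factor. For $r=N/2$, the von Neumann entropy is $N+O(1)$, the Rényi entropy of index $n>1/2$ is $N\frac{n}{n-1}\ln\left(n\sin\frac{\pi}{2n}\right)+O(1)$, and the largest eigenvalue is of order $N^{-1/2}(4/\pi)^N$.

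## I. Introduction

In one dimension, spin-polarized fermions with infinitely strong odd-wave attraction have the same energies as free bosons [1]. This system is the FTG gas. Although the mapping is simple, the fermions are strongly correlated: they form pairs and display off-diagonal long-range order [2,3].

These correlations are encoded in the reduced density matrices. Kościk and Sowiński proved that their spectra do not depend on the trap [4]. They also wrote the purity as an integral, and found from a fit that its inverse grows roughly as $2^N$ when half of the particles are traced out. Sabater *et al.* obtained the one-body spectrum [5], and Wong *et al.* approximated the largest two-body eigenvalue [6]. Rojo-Francàs, Martorell, Sabater and Juliá-Díaz then found the full two-body spectrum [7]. Their work is our starting point.

The FTG ground state is one example of a pair condensate, also called an antisymmetrized geminal power or number-projected BCS state [8]. Higher-order spectra of such states have been studied analytically for equal pair amplitudes [9]. For fixed order and large $N$, Reuvers showed that mixtures of BCS states describe the leading part of the even-order density matrices of any fermionic state [10]. These works give neither the exact spectrum for unequal amplitudes nor the FTG spectrum when the order grows with $N$. The latter regime governs the entanglement between two macroscopic groups of particles [11].

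Here we treat both problems. For the first, we use the Richardson–Gaudin charges [12,13], determinant wavefunctions of the kind introduced in Ref. [14], and the polynomial formulation of Bethe-ansatz completeness [15]. The new points are that the density matrices commute with these charges and that their eigenvalues obey a residue formula. For the second, we convert particle entanglement into mode entanglement with a beam splitter, as done for bosons in Ref. [16], and use the free-fermion structure of the resulting state [17]. The main work there is to control the projection onto fixed particle numbers.

Section II gives the exact spectrum. Section III presents the results at macroscopic order, and Sec. IV interprets them. Section V concludes. The proofs are in the appendices.

## II. Analytical derivation

Let $P_k^\dagger=a_k^\dagger a_{-k}^\dagger$ create a pair in level $k$, and let $N_p=\lfloor N/2\rfloor$. For a set $K$ of levels, write $x_K=\prod_{k\in K}x_k$ and $P_K^\dagger=\prod_{k\in K}P_k^\dagger$. A pair condensate is

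$$
|\Psi\rangle=Z^{-1/2}\sum_{|K|=N_p}x_K^{-1/2}P_K^\dagger|0\rangle,\qquad Z=\sum_{|K|=N_p}x_K^{-1},\tag{1}
$$

with an extra factor $a_0^\dagger$ for odd $N$. We assume that the $x_k>0$ are distinct and that $\sum_k1/x_k<\infty$. The number of levels is at least $N_p$ and may be infinite. The FTG gas corresponds to [5,7]

$$
x_k=\begin{cases}\pi^2(k-\tfrac12)^2,&N\text{ even},\\ \pi^2k^2,&N\text{ odd},\end{cases}\qquad k=1,2,\dots,\qquad Z=\frac1{N!}.\tag{2}
$$

We normalize the $r$-body density matrix $\rho^{(r)}$ to trace $\binom Nr$, and put $r'=N-r$. Since $\rho^{(r)}$ and $\rho^{(r')}$ have the same nonzero eigenvalues, we take $r\le N/2$ in this section.

Consider a division of a configuration of Eq. (1) into $r$ retained and $r'$ traced modes. Let $D$ be the set of levels whose pair is broken, and let $\delta=1$ if mode $0$ is retained and $\delta=0$ otherwise. The unpaired retained modes fix the unpaired traced modes, so they label invariant sectors of $\rho^{(r)}$.

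Within a sector, the retained particles fill a set $I$ of $p$ levels and the traced particles fill a set $J$ of $q$ levels. Both are subsets of the set $\Omega$ of levels outside $D$, and

$$
r=2p+|D|+\delta,\qquad m\equiv q-p=N_p-r+\delta\ge0 .
$$

Pair operators commute with all creation operators, so the fermionic sign is constant within a sector. There,

$$
\rho^{(r)}=\frac{C^TC}{Z\,x_D},\qquad C_{JI}=\begin{cases}(x_Ix_J)^{-1/2},&I\cap J=\emptyset,\\0,&\text{otherwise}.\end{cases}\tag{3}
$$

Reference [7] solves $p\le1$ for the amplitudes (2).

### A. Closed expression for the spectrum

For a monic polynomial $Q(x)=\prod_{a=1}^p(x-u_a)$, define

$$
E(x)=\prod_{k\in\Omega}\left(1-\frac x{x_k}\right),\qquad \omega(x)=\frac{E(x)}{x^{m+1}Q(x)^2}.\tag{4}
$$

We call $Q$ *admissible* if three conditions hold:

1. $Q(0)\neq0$.
2. A root of $Q$ is double if it is a zero of $E$, and simple otherwise.
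3. The residue of $\omega$ vanishes at every root of $Q$.

**Theorem 1.** *In each sector, the admissible polynomials are in one-to-one correspondence with the vectors of an orthogonal eigenbasis of $\rho^{(r)}$. The eigenvalue belonging to $Q$ is*

$$
\Lambda=\frac{(-1)^m}{Z\,x_D}\operatorname*{Res}_{x=0}\,\omega(x).\tag{5}
$$

The proof is in Appendix A. When no root is a zero of $E$, condition 3 becomes the Richardson equations

$$
\sum_{k\in\Omega}\frac{u_a}{u_a-x_k}=m+1+\sum_{a'\ne a}\frac{2u_a}{u_a-u_{a'}}.\tag{6}
$$

The unnormalized eigenvector is then

$$
\prod_{a=1}^p\Big(\sum_{k\in\Omega}\frac{\sqrt{x_k}}{x_k-u_a}P_k^\dagger\Big)|\text{unpaired modes}\rangle.\tag{7}
$$

If there are double roots, Eq. (A7) gives the eigenvector. The eigenvalue does not depend on which mode of each broken pair is retained, so it occurs in $2^{|D|}$ sectors.

To recover Ref. [7], take the amplitudes (2), $r=2$, $p=1$ and $u_1=-\pi^2/z$. Then $E$ is $\cos\sqrt x$ for even $N$ and $\sin\sqrt x/\sqrt x$ for odd $N$. Equation (6) is the secular equation of that work, and Eq. (5) reads

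$$
\Lambda=N!\sum_{l=0}^{N_p-2}\frac{(l+1)(z/\pi^2)^{l+2}}{(N-4-2l)!},
$$

which is its collective eigenvalue. The sectors with $p=0$ give its doublets and quadruplets.

## III. Results

We now specialize to the FTG gas and let $r$ grow with $N$. Put $\nu=r/N$ and $\hat\rho=\rho^{(r)}/\binom Nr$. The spectrum is characterized by the entropies

$$
S_n=\frac{\ln\operatorname{Tr}\hat\rho^{\,n}}{1-n},\qquad S_1=-\operatorname{Tr}\hat\rho\ln\hat\rho,\qquad S_\infty=-\ln\|\hat\rho\|_\infty .
$$

For $0<\xi<1$, define

$$
g_\pm(y)=\frac12\left[1\pm\sqrt{\frac{y^2+(1-2\xi)^2}{y^2+1}}\right],\qquad
G_n(\xi)=1+\frac2{\pi n}\int_0^\infty\ln\left(g_+^n+g_-^n\right)dy.\tag{8}
$$

Expressions at $n=\infty$ are understood as limits.

**Theorem 2.** *Fix $\nu_0>0$ and $1/2<n\le\infty$. Uniformly for $\nu_0\le\nu\le1-\nu_0$,*

$$
S_n=Ns_n(\nu)+O(1).\tag{9}
$$

*For $n\ne1$,*

$$
s_n(\nu)=\frac n{1-n}\min_{0<\xi<1}\left[\nu\ln\frac\nu\xi+(1-\nu)\ln\frac{1-\nu}{1-\xi}+\ln G_n(\xi)\right].\tag{10}
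$$

*For $n=1$,*

$$
s_1(\nu)=1-\mathbf E(c)+(1-c^2)\mathbf K(c),\qquad c=|1-2\nu|,\tag{11}
$$

*where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $c$. For $n\le1/2$, $S_n$ is infinite.*

The proof is in Appendix B, and the integrals are evaluated in Appendix C. Equation (9) has no logarithmic term. By contrast, a Slater determinant has $S_n=\ln\binom Nr=NH(\nu)-\frac12\ln N+O(1)$, where $H$ is the binary entropy.

The case $n=2$ provides an independent check. Here $G_2=\sqrt{\xi^2+(1-\xi)^2}$, and Eq. (10) gives $s_2=H(\nu)$. On the other hand, the purity integral in Eq. (17) of Ref. [4] is the mean of $(1-2B)^{2r'}$, where $B$ has the beta distribution with parameters $(r,r+1)$. This mean equals $\binom Nr/\binom{2N}{2r}$, so $S_2=NH(\nu)+O(1)$, in agreement with the theorem.

### A. Half partition and largest eigenvalue

At $\nu=1/2$ the minimum in Eq. (10) is at $\xi=1/2$, and

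$$
s_n(\tfrac12)=\frac n{n-1}\ln\left(n\sin\frac\pi{2n}\right).\tag{12}
$$

In particular, $s_1=1$, $s_2=\ln2$ and $s_\infty=\ln(\pi/2)$. The value of $s_2$ confirms the fit of Ref. [4]. Thus the FTG gas and a Slater determinant share the same $s_2$, while their von Neumann entropies differ extensively.

The case $n=\infty$ determines the largest eigenvalue $\Lambda_0$ of $\rho^{(r)}$. Writing $\asymp$ for equality up to factors bounded above and below, we have

$$
\Lambda_0\asymp N^{-1/2}\min_\xi\frac{G_\infty(\xi)^N}{\xi^r(1-\xi)^{r'}},\qquad G_\infty(\xi)=\int_0^{2\pi}\frac{d\theta}{2\pi}\left|\xi-(1-\xi)e^{i\theta}\right|.\tag{13}
$$

For $r=N/2$ this is $\Lambda_0\asymp N^{-1/2}(4/\pi)^N$.

### B. Distribution of the eigenvalues

Let $\mathcal N(\varepsilon)$ be the number of eigenvalues of $\hat\rho$ above $e^{-N\varepsilon}$, and let $r/N\to\nu\in(0,1)$. For $\varepsilon<s_\infty(\nu)$ there are no such eigenvalues at large $N$. For $\varepsilon>s_\infty(\nu)$, Appendix C shows that

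$$
\mathcal R(\varepsilon)\equiv\lim_{N\to\infty}\frac{\ln\mathcal N(\varepsilon)}N=\min_{n>1/2}\left[n\varepsilon+(1-n)s_n(\nu)\right].\tag{14}
$$

At half partition the whole curve is elementary. With $\theta=\pi/2n\in(0,\pi)$,

$$
\varepsilon=\ln\frac{\pi\sin\theta}{2\theta}+1-\theta\cot\theta,\qquad \mathcal R=\frac\pi2\left(\frac1\theta-\cot\theta\right).\tag{15}
$$

The trace is carried by the point $\theta=\pi/2$, where $\varepsilon=\mathcal R=1$. The exponentially large $\Lambda_0$ therefore accounts for an exponentially small part of the trace.

## IV. Physical interpretation

Theorem 1 says that tracing particles out of a pair condensate leaves an integrable problem. The retained pairs interact only through Pauli blocking, and the excess $m$ of traced pairs acts as the inverse coupling of a hyperbolic pairing model.

For infinitely many levels, Eq. (A3) and the argument leading to Eq. (A7) show that the Schmidt partner of the state $Q$ is the state $x^mQ$. A root at zero in Eq. (7) creates a pair in the original condensate wavefunction. The traced side thus repeats the retained pairs and puts its $m$ extra pairs in the condensate. This is the dressing by zero-energy pairs known from the duality of the $p+ip$ model [18].

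Theorem 2 has a different picture. Send a BCS state through a beam splitter of transmission $\xi$. The quasiparticles on one side then have occupations $g_-(y)$, where $y$ is a rescaled momentum. Measuring the particle number on both sides produces the FTG state divided into two groups, and this measurement costs only a bounded amount of entanglement. For $n\ne1$, the weights $\hat\rho^{\,n}$ shift the mean particle numbers, and the minimization over $\xi$ compensates for the shift.

For integer $n$, Appendix C gives

$$
nG_n(\xi)=\sum_{j=1}^n\left|\xi-(1-\xi)e^{i\pi(2j-1)/n}\right|.\tag{16}
$$

Up to a sign, this is the ground-state energy of a transverse-field Ising ring of $n$ sites, with coupling $\xi$ and field $1-\xi$ [19]. The half partition corresponds to its critical point.

## V. Conclusions

We have diagonalized the reduced density matrices of all orders for pair condensates with distinct amplitudes, which includes the two-body FTG spectrum of Ref. [7] as a special case. For the FTG gas at macroscopic order, we have found the entropies, the largest eigenvalue and the exponential density of eigenvalues.

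Two limitations remain. Coinciding amplitudes are covered by Theorem 1 only as limits, and Theorem 2 bounds the remainder without computing it.

## Appendix A: Proof of Theorem 1

The case $p=0$ follows directly from Eq. (3), so let $p\ge1$. All level indices run over $\Omega$, whose size satisfies $L\ge p+q\ge2p$. We put $M=C^TC$ and write the amplitude of $P_I^\dagger|0\rangle$ as $\sqrt{x_I}\,f(I)$. The notation $I-j+i$ means that $j$ is removed from $I$ and $i$ is added.

### 1. Commuting charges

With $\hat n_i=P_i^\dagger P_i$, define

$$
R_i^{(m)}=-m\hat n_i+\sum_{j\ne i}h_{ij},\qquad h_{ij}=\frac{x_i(\hat n_i-\hat n_j)^2-\sqrt{x_ix_j}\,(P_i^\dagger P_j+P_j^\dagger P_i)}{x_i-x_j}.\tag{A1}
$$

These are the hyperbolic Richardson–Gaudin charges. They are self-adjoint, commute with each other, and obey [13]

$$
R_i^2+mR_i=x_i\sum_{j\ne i}\frac{R_i-R_j}{x_i-x_j},\qquad R_i\equiv R_i^{(m)}.\tag{A2}
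$$

For $L=\infty$ and fixed pair number, they are norm limits of their truncations. They therefore still commute, and Eq. (A2) holds on each basis state.

The matrix $C$ is a block of $\bigotimes_kA_k$, where $A_k=\begin{pmatrix}1&x_k^{-1/2}\\x_k^{-1/2}&0\end{pmatrix}$ in the basis (empty, full). Direct multiplication gives

$$
[h_{ij},A_i\otimes A_j]=x_j^{-1/2}\big(|01\rangle\langle00|-|00\rangle\langle01|\big),
$$

with level $i$ written first. Summing over $j$, the $(J,I)$ element of the commutator is $(q-p)C_{JI}$ if $i\notin I\cup J$, and zero otherwise. Hence

$$
R_i^{(-m)}C=C\,\big(R_i^{(m)}+m\big).\tag{A3}
$$

Together with its transpose, this gives $[R_i,M]=0$.

The operator $M$ is compact, and it is also injective. Indeed, suppose that $\sum_{I\cap J=\emptyset}f(I)=0$ for all $|J|=q$. The same then holds for all smaller $J$: one sums over an added level if $L<\infty$, or sends that level to infinity if $L=\infty$. Since $q\ge p$, inclusion–exclusion gives $f=0$.

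All eigenspaces of $M$ are thus finite dimensional, and $M$ and the $R_i$ have a common orthogonal eigenbasis.

### 2. Every common eigenvector defines an admissible polynomial

The equations $R_if=\lambda_if$ read

$$
\lambda_if(I)=x_i\sum_{j\in I}\frac{f(I)-f(I-j+i)}{x_i-x_j},\qquad i\notin I,\tag{A4}
$$

$$
(\lambda_i+m)f(I)=\sum_{j\notin I}\frac{x_if(I)-x_jf(I-i+j)}{x_i-x_j},\qquad i\in I.\tag{A5}
$$

Define $\ell_i(P)=\lambda_iP(x_i)/x_i-P'(x_i)$ and $w_K(x)=\prod_{k\in K}(x-x_k)$. For $|K|=p+1$ and $\deg P\le p$, differentiating the Lagrange interpolation formula gives

$$
\sum_{i\in K}\frac{f(K-i)\,\ell_i(P)}{w_K'(x_i)}=\sum_{i\in K}\frac{P(x_i)}{w_K'(x_i)}\left[\frac{\lambda_if(K-i)}{x_i}-\sum_{j\in K-i}\frac{f(K-i)-f(K-j)}{x_i-x_j}\right].
$$

Let $F$ be the alternating $p$-form obtained by multiplying $f(I)$ by the Vandermonde determinant of the $x_i$, $i\in I$. The identity above shows that Eq. (A4) is equivalent to $\ell(P)\wedge F=0$ for all $P$ of degree at most $p$.

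The vectors $v$ with $v\wedge F=0$ span at most $p$ dimensions. If they span exactly $p$, then $F$ is proportional to the wedge product of a basis. Since the polynomials span $p+1$ dimensions, some $Q\ne0$ satisfies $\ell_i(Q)=0$ for all $i$. It is unique up to a factor, because the Wronskian of two such polynomials has degree at most $2p-2$ and vanishes at $L\ge2p$ points.

If $L=\infty$, letting $i\to\infty$ in Eq. (A4) gives $\lambda_i\to p$. In particular the $\lambda_i$ are bounded, and we may define

$$
\mathcal DP=xP''+(m+1)P'-\sum_j\frac{xP'-\lambda_jP}{x-x_j},\qquad \Theta_i=\lambda_i^2+m\lambda_i-x_i\sum_{j\ne i}\frac{\lambda_i-\lambda_j}{x_i-x_j}.
$$

For $P$ analytic at $x_i$, the Laurent expansion is

$$
\mathcal DP=\frac{x_i\ell_i(P)}{x-x_i}+\frac{\Theta_iP(x_i)}{x_i}-\ell_i(P)\Big[m+\lambda_i-\sum_{j\ne i}\frac{x_i}{x_i-x_j}\Big]+O(x-x_i).\tag{A6}
$$

Equation (A2) gives $\Theta_i=0$. So $\mathcal DQ$ is a polynomial of degree less than $p$ that vanishes at every $x_i$, and hence $\mathcal DQ=0$.

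Next we show that $d=\deg Q$ equals $p$. For $L=\infty$ this follows from $\lambda_i=x_iQ'(x_i)/Q(x_i)\to d$. For $L<\infty$, Eq. (A1) gives $\sum_i\lambda_i=p(L-q)$. The leading coefficient of $\mathcal DQ=0$ then yields $(d-p)(d-L+q)=0$, and $d\le p\le L-q$ forces $d=p$.

The vectors $\ell(1),\dots,\ell(x^{p-1})$ are therefore independent. Up to normalization,

$$
f(I)=\frac{\det[\ell_i(x^l)]}{\det[x_i^l]},\qquad i\in I,\quad0\le l<p.\tag{A7}
$$

Thus the joint eigenspaces of the $R_i$ are one dimensional.

If $Q(x_i)\ne0$ for all $i\in I$, change the basis of polynomials to $Q/(x-u_a)$. Equation (A7) becomes $\det[(x_i-u_a)^{-2}]/\det[(x_i-u_a)^{-1}]$. By Borchardt's identity, this ratio is the permanent $\operatorname{per}[(x_i-u_a)^{-1}]$. The permanent formula extends to repeated roots by continuity, and it gives Eq. (7).

Finally, the equation $\mathcal DP=0$ has exponents $(0,-m)$ at the origin and $(0,2)$ at each $x_i$, and it is regular elsewhere. This gives conditions 1 and 2. By Eq. (A6), $\Theta_i=0$ is the Frobenius condition for the absence of logarithms at $x_i$. The Wronskian is proportional to $x^{-m-1}E$, so $\tilde Q=Q\int\omega\,dx$ is a second solution. It must be single valued around every root of $Q$, which is condition 3.

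### 3. Every admissible polynomial defines an eigenvector

Let $Q$ be admissible. Near any nonzero point, $Q$ and $\tilde Q$ are analytic and do not both vanish. Their Wronskian vanishes at $x_i$, so $\ell_i(Q)=\ell_i(\tilde Q)=0$ defines a unique $\lambda_i$.

Both functions solve an equation

$$
xP''+(m+1-xE'/E)P'+WP=0 .
$$

The coefficient $W$ is analytic except for simple poles at the $x_i$, with residues $\lambda_i$. Hence $\mathcal DQ$ equals $Q$ times the entire function $\sum_j\lambda_j/(x-x_j)-W$. But $\mathcal DQ$ is a polynomial of degree less than $p$, so this entire function is zero. Thus $\mathcal DQ=\mathcal D\tilde Q=0$, and Eq. (A6) gives $\Theta_i=0$.

Define $f$ by Eq. (A7). The Wronskian argument above shows that $f\ne0$, and the wedge-product form of Eq. (A4) shows that $f$ satisfies it.

To check normalizability, multiply each row with $Q(x_i)\ne0$ by $Q(x_i)$. The row becomes a polynomial in $x_i$ of degree at most $2p-2$ that vanishes at the double roots. The determinant is then divisible by the Vandermonde determinant, and the quotient has degree at most $p-1$ in each such $x_i$. Therefore $|f(I)|\le\mathrm{const}/x_I$, which suffices.

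To verify Eq. (A5), fix a set $K$ of $p-1$ levels. Cofactor expansion gives $f(K+j)=\ell_j(P)/w_K(x_j)$, where $\deg P<p$ and $\ell_k(P)=0$ for $k\in K$. Partial fractions give

$$
\mathcal DP=w_K(x)\sum_{j\notin K}\frac{x_jf(K+j)}{x-x_j}+T(x),\qquad\deg T\le p-2 .
$$

By Eq. (A6), $T$ vanishes at the $p-1$ points of $K$, so $T=0$. Comparing the constant Laurent coefficients at $x_i$, $i\notin K$, with Eq. (A6) gives Eq. (A5) for $I=K+i$.

The two constructions are inverse to each other. Since the joint eigenspaces are one dimensional, each $f$ is an eigenvector of $M$.

### 4. The eigenvalue

Let $Mf=\mu f$, and first take $L=\infty$. Put $\gamma_j=(1-x/x_j)^{-1}$, and let $[x^q]$ extract a Taylor coefficient. Performing the sum over $J$ gives

$$
(Mf)(I)=\frac{(-1)^q}{x_I}[x^q]\,E(x)\sum_{I'}\gamma_{I\cup I'}f(I')
=\frac{(-1)^q}{x_I}[x^q]\,E(x)\,\gamma_I\sum_{A\subset I}\frac{(-x)^{|A|}}{x_A}\sum_{I'\supset A}\gamma_{I'}f(I').
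$$

The term $A=I$ equals $\mathcal E(\{x_i\}_{i\in I})f(I)$, where

$$
\mathcal E(y_1,\dots,y_p)=(-1)^m[x^m]\frac{E(x)}{\prod_a(y_a-x)^2}.
$$

Every other term depends on at least one $i\in I$ only through a polynomial in $1/x_i$.

Choose $p$ disjoint infinite sets of levels that avoid the roots of $Q$, and take one element of $I$ from each, with positions $y_1,\dots,y_p$. Then $[\mu-\mathcal E(y)]\operatorname{per}[(y_a-u_{a'})^{-1}]$ is a sum of terms, each of which is a polynomial in some $1/y_a$.

In each variable, only a finite-dimensional space of rational functions occurs. On this space, the functional "sum of the residues at nonzero poles" is a finite linear combination of evaluations on the chosen infinite set. Apply this combination in every variable. It annihilates the polynomial terms and leaves $p!\,[\mu-\mathcal E(u)]=0$. This is Eq. (5).

For $L<\infty$, append levels at $\tau j^2$, $j=1,2,\dots$, and let $\tau\to\infty$. Then $M$ converges in norm to the finite matrix extended by zero, and the charges of the original levels converge as well. Along a subsequence, the top $\binom Lp$ common eigenvectors converge to the common eigenbasis of the finite problem. The $\lambda_i$ converge, and so does $Q$, which is the unique monic solution of $\ell_i(Q)=0$. Equation (5) passes to the limit. ∎

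## Appendix B: Proof of Theorem 2

We write $S_n(r,r')$ to display both particle numbers, and $\|\cdot\|_t$ for the Schatten norm. Implied constants depend only on $n$ and $\nu_0$.

### 1. Monotonicity and concavity

The FTG wavefunction is $\prod_i\phi_0(X_i)\prod_{i<j}\operatorname{sgn}(X_i-X_j)$, with $\phi_0$ the lowest orbital. The signs within each group of particles can be removed by local unitaries.

Adding a traced particle at position $Y$ then conjugates $\hat\rho$ by the unitary $\prod_{i\le r}\operatorname{sgn}(X_i-Y)$, and $Y$ is averaged over. A mixture of unitaries cannot lower $S_n$. Hence $S_n(r,r')$ is nondecreasing in $r'$ and, by symmetry, in $r$. The function $Ns_n(r/N)$ is Lipschitz in $(r,r')$ in the range considered. For $n\ne1$ it is therefore enough to treat even $r$ and $r'$.

The state of the traced group is $\int|\chi_X\rangle\langle\chi_X|^{\otimes r'}d\mu(X)$, where $d\mu=\prod_{i\le r}|\phi_0(X_i)|^2dX_i$ and $\chi_X(Y)=\phi_0(Y)\prod_{i\le r}\operatorname{sgn}(X_i-Y)$. At fixed $r$, these states are marginals of one exchangeable family. Strong subadditivity [20] shows that $S_1(r,r')$ is concave in $r'$, and likewise in $r$.

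For $n\le1/2$, each large level $k$ occurs as a broken pair in its own sector, with an eigenvalue of $\hat\rho$ at least $\mathrm{const}(N)/x_k$. Since $\sum_kx_k^{-n}$ diverges, $S_n=\infty$.

### 2. A product operator

Let $\Gamma_{rr'}$ be the Schmidt matrix of the state (1) without the factor $Z^{-1/2}$, with the sector signs dropped. Then

$$
\hat\rho=r!\,r'!\,\Gamma_{rr'}\Gamma_{rr'}^T,\qquad\|\Gamma_{rr'}\|_2^2=\frac1{r!\,r'!}.\tag{B1}
$$

Summing over all $r,r'$ with $r+r'$ even gives

$$
\Gamma=\sum\alpha^{r/2}\beta^{r'/2}\Gamma_{rr'}=\bigotimes_k\Gamma_k,\qquad
\Gamma_k=\begin{pmatrix}1&\beta/\kappa\\\alpha/\kappa&0\end{pmatrix}\oplus\frac{\sqrt{\alpha\beta}}\kappa\begin{pmatrix}0&1\\1&0\end{pmatrix},\tag{B2}
$$

where $\kappa=\sqrt{x_k}$. The first block acts on occupations $0$ and $2$, and the second on the two singly occupied states. For $r+r'$ odd there is one more factor, from mode $0$, with singular values $\sqrt\alpha$ and $\sqrt\beta$. All the infinite products below converge for $n>1/2$.

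Put $b=\alpha+\beta$ and $\xi=\alpha/b$. The singular values of $\Gamma_k$ are $\sigma_\pm=\sqrt{1+b^2/\kappa^2}\;g_\pm(\kappa/b)$ and, twice, $\sqrt{\sigma_+\sigma_-}$. Therefore

$$
\operatorname{Tr}(\Gamma_k\Gamma_k^T)^n=(\sigma_+^n+\sigma_-^n)^2=(1+b^2/\kappa^2)^n(g_+^n+g_-^n)^2.\tag{B3}
$$

In the even case, $\prod_k(1+b^2/x_k)=\cosh b$. The function $\ln(g_+^n+g_-^n)$ is bounded and monotone in $y$, so its sum over $k$ differs from the corresponding integral by $O(1)$. Uniformly in $\alpha,\beta>0$,

$$
\ln\|\Gamma\|_{2n}^2=b\,G_n(\xi)+O(1).\tag{B4}
$$

### 3. Projection onto fixed particle numbers

Let $\Pi_r$ project onto $r$ particles, and write $\Gamma=U\Sigma V^T$ for the singular value decomposition. We call a level *bulk* if $b\le\kappa\le2b$. For $\alpha,\beta\asymp N$ there are $\asymp N$ bulk levels, and their matrices $\Gamma_k$ lie in a fixed compact family.

**Lemma.** *Let $\alpha,\beta\asymp N$. Fix $1\le t\le\infty$ and $\vartheta>1/t$, and put $Y=U\Sigma^\vartheta V^T$ and $\tau=U\Sigma^\vartheta U^T$. Then, for all $r,r'$,*

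$$
\|\tau^{1/2}\Pi_r\tau^{1/2}\|_t\lesssim N^{-1/2}\|\tau\|_t,\qquad\|\Pi_rY\Pi_{r'}\|_t\lesssim N^{-1/2}\|Y\|_t.\tag{B5}
$$

*In the even case, the same holds with $\Sigma^\vartheta$ replaced by the projector on the largest singular value.*

*Proof.* Let $\hat N_k$ count the fermions in level $k$. The Fourier representation of $\Pi_r$ gives

$$
\|\tau^{1/2}\Pi_r\tau^{1/2}\|_t\le\int_0^{2\pi}\frac{d\theta}{2\pi}\prod_k\|\tau_k^{1/2}e^{i\theta\hat N_k}\tau_k^{1/2}\|_t .
$$

By Hölder's inequality, each factor is at most $\|\tau_k\|_t$.

On the second block of Eq. (B2), the exponential is only a phase. On the first block, it leaves the product of the two singular values unchanged and lowers the sum of their squares by $4(\tau_k)_{02}^2\sin^2\theta$. The element $(\tau_k)_{02}$ is nonzero, because $\Gamma_k\Gamma_k^T$ is not diagonal and $\sigma_+>\sigma_-$.

At fixed product of the two singular values, the Schatten norm has a positive derivative with respect to their sum of squares. By compactness, each bulk factor is at most $(1-c_0\sin^2\theta)\|\tau_k\|_t$, with a uniform $c_0>0$. Integration over $\theta$ gives the first bound.

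The first bound also holds for $\tau'=V\Sigma^\vartheta V^T$. Since $Y=\tau^{1/2}UV^T\tau'^{1/2}$, Hölder's inequality gives

$$
\|\Pi_rY\Pi_{r'}\|_t\le\|\Pi_r\tau^{1/2}\|_{2t}\,\|\tau'^{1/2}\Pi_{r'}\|_{2t},
$$

which proves the second bound. ∎

### 4. Rényi entropies

Let $r,r'$ be even, and choose $\alpha,\beta$ to minimize $\alpha^{-r}\beta^{-r'}\|\Gamma\|_{2n}^2$. The function $G_n$ is bounded above, and $G_n\ge G_\infty(1/2)=2/\pi$. Equation (B4) then implies $\alpha,\beta\asymp N$. We claim that

$$
\|\Pi_r\Gamma\Pi_{r'}\|_{2n}\asymp N^{-1/2}\|\Gamma\|_{2n}.\tag{B6}
$$

The upper bound is the lemma.

For the lower bound, take $Y\propto U\Sigma^{2n-1}V^T$ with $\|Y\|_t=1$, where $t=2n/(2n-1)$. For $n=\infty$, use the projector and $t=1$. Then $\operatorname{Tr}Y^T\Gamma=\|\Gamma\|_{2n}$, and $Y=\bigotimes_kY_k$, where $Y_k$ is the gradient of the norm at $\Gamma_k$.

The norm of $\Gamma_k$ is unchanged when one entry changes sign, since that sign can be absorbed into the rows and columns. For $n<\infty$, its $2n$-th power is also strictly convex in each entry. The weights

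$$
(Y_k)_{ij}(\Gamma_k)_{ij}/\|\Gamma_k\|_{2n}
$$

are therefore positive on the nonzero entries of $\Gamma_k$, and they sum to one. They define independent random occupations of level $k$ on the two sides, with values $(0,0)$, $(2,0)$, $(0,2)$ and $(1,1)$. For $n=\infty$, the last value is absent, and the first three have positive weight by the Perron–Frobenius theorem.

Stationarity in $\alpha$ and $\beta$ says that the total occupations have mean $(r,r')$. The summands are bounded and nonnegative, so their variances and third absolute moments add up to $O(N)$.

The bulk levels give each allowed value a probability bounded below. They therefore bound the characteristic function by $e^{-c_1Nd^2}$ at distance $d$ from the dual lattice. Fourier inversion gives the usual local limit estimate: the lattice point $(r,r')$ has probability $\asymp1/N$. Hence

$$
N^{-1}\|\Gamma\|_{2n}\asymp\operatorname{Tr}\left[(\Pi_rY\Pi_{r'})^T\,\Pi_r\Gamma\Pi_{r'}\right]\lesssim N^{-1/2}\|\Pi_r\Gamma\Pi_{r'}\|_{2n},
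$$

by Hölder's inequality and the lemma. This proves Eq. (B6).

Combining Eqs. (B1), (B4) and (B6) with Stirling's formula, the powers of $N$ cancel:

$$
\ln\|\hat\rho\|_n=\min_{\alpha,\beta}\left[r\ln\frac r{e\alpha}+r'\ln\frac{r'}{e\beta}+b\,G_n(\xi)\right]+O(1).\tag{B7}
$$

Here $\|\hat\rho\|_n=(\operatorname{Tr}\hat\rho^{\,n})^{1/n}$. The minimum over $b$ is at $b=N/G_n(\xi)$, and Eqs. (9) and (10) follow.

### 5. Von Neumann entropy

Take $\alpha,\beta\asymp N$ and either parity. Normalize $\Gamma$, and regard it as a pure state of two parties $A$ and $B$. Its entanglement entropy is $\sum_k2H(g_-)$, plus at most $\ln2$ from mode $0$. By monotonicity of the summand, this equals $\Phi(\alpha,\beta)+O(1)$, where

$$
\Phi(\alpha,\beta)=b\,s_1(\xi),\qquad s_1(\xi)=\frac2\pi\int_0^\infty H(g_-)\,dy.\tag{B8}
$$

Measure the particle numbers $\mathsf r$ of $A$ and $\mathsf r'$ of $B$. The outcome $(r,r')$ leaves the entanglement $S_1(r,r')$. In terms of mutual informations, the average loss of entanglement is

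$$
\Delta=I(A{:}\mathsf r')+I(B{:}\mathsf r\,|\,\mathsf r'),\qquad 0\le\Delta\le I(A{:}\mathsf r')+I(B{:}\mathsf r).
$$

The upper bound follows from data processing.

Let $\pi_r$ be the probability of $\mathsf r=r$. Then $I(B{:}\mathsf r)$ is the mean relative entropy of $\rho_{B|r}=\Gamma^T\Pi_r\Gamma/\pi_r$ with respect to $\rho_B=\Gamma^T\Gamma$. A relative entropy is at most the sandwiched Rényi divergence of order two [21]. Here that divergence is

$$
\ln\|\rho_B^{-1/4}\rho_{B|r}\,\rho_B^{-1/4}\|_2^2=\ln\frac{\|\tau^{1/2}\Pi_r\tau^{1/2}\|_2^2}{\pi_r^2}\le-\ln(N\pi_r^2)+O(1),
$$

by the lemma with $\vartheta=1$ and $t=2$.

An integer variable of variance $O(N)$ has Shannon entropy at most $\frac12\ln N+O(1)$. Averaging over $r$ therefore gives $I(B{:}\mathsf r)=O(1)$. The same holds for $I(A{:}\mathsf r')$, so $\Delta=O(1)$.

By Eq. (B1), the outcomes have probabilities proportional to $\alpha^r\beta^{r'}/(r!\,r'!)$. Combining the two parities, we obtain

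$$
\big\langle S_1(\mathsf r,\mathsf r')\big\rangle=\Phi(\alpha,\beta)+O(1),\tag{B9}
$$

where $\mathsf r$ and $\mathsf r'$ are now independent Poisson variables with means $\alpha$ and $\beta$.

It remains to remove the average. Set $(\alpha,\beta)=(r,r')$. Jensen's inequality, applied in each variable, gives $S_1(r,r')\ge\Phi(r,r')-c_2$ for some constant $c_2$. We use this bound with $\nu_0/2$ in place of $\nu_0$.

The excess $e=S_1-\Phi+c_2$ is then nonnegative, except on an event of exponentially small probability, where $e\ge-O(\mathsf r+\mathsf r')$. The second derivatives of $\Phi$ are $O(1/N)$ near $(r,r')$, so Eq. (B9) gives $\langle e\rangle=O(1)$.

On the square of half-width $2\lfloor\sqrt N\rfloor$ centered at $(r,r')$, the function $\Phi$ is affine up to $O(1)$. There, $e$ differs by $O(1)$ from a nonnegative function that is concave in each variable. Such a function is at least a quarter of its central value on the concentric square of half the size. That square has probability bounded below, so $e(r,r')=O(1)$. This proves Eq. (9) for $n=1$. ∎

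## Appendix C: Closed forms and eigenvalue counting

**Von Neumann entropy.** Set $\xi=\nu$ and $z=g_+-g_-$, so that $y=\sqrt{(z^2-c^2)/(1-z^2)}$. Integrate Eq. (B8) by parts and use $\operatorname{artanh}z=\int_0^1z\,dt/(1-t^2z^2)$. This gives

$$
s_1=\frac2\pi\int_c^1y\,\operatorname{artanh}z\;dz=\int_0^1\frac{dt}{t^2}\left[\sqrt{\frac{1-c^2t^2}{1-t^2}}-1\right]
=1-c^2\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{1-c^2\sin^2\theta}} .
$$

The last step uses $t=\sin\theta$ and another integration by parts. The result is Eq. (11).

**Half partition.** The parameters $\alpha$ and $\beta$ enter $\Gamma_k$ through diagonal scalings of its rows and columns. By the three-lines theorem, $\ln\|\Gamma_k\|_{2n}$ is convex in $(\ln\alpha,\ln\beta)$. By Eq. (B4) and homogeneity, so is $bG_n(\xi)$.

For $r=r'$, symmetry thus places the minimum of Eq. (B7) at $\xi=1/2$. There, the substitution $t^2=g_-/g_+$ gives $y=(1-t^2)/2t$. Integration by parts yields

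$$
G_n(\tfrac12)=1+\frac2\pi\int_0^1\left[\frac{1+t^{2n-2}}{1+t^{2n}}-\frac2{1+t^2}\right]dt=\frac1{n\sin(\pi/2n)},
$$

which proves Eq. (12).

**Integer index.** With $\theta_j=\pi(2j-1)/n$, factorizing $\sigma_+^n+\sigma_-^n$ gives

$$
(\sigma_+^n+\sigma_-^n)^2=\prod_{j=1}^n\left(1+\frac{|\alpha-\beta e^{i\theta_j}|^2}{\kappa^2}\right).
$$

In the even case, $\operatorname{Tr}(\Gamma\Gamma^T)^n$ is therefore $\prod_j\cosh|\alpha-\beta e^{i\theta_j}|$. Comparison with Eq. (B4) gives Eq. (16), and the limit $n\to\infty$ gives $G_\infty$ in Eq. (13).

**Counting function.** Let $\psi(n)=(1-n)s_n(\nu)=\lim N^{-1}\ln\operatorname{Tr}\hat\rho^{\,n}$, which is convex in $n$. For finite $n$, the function minimized in Eq. (B7) is convex, real analytic and coercive in $(\ln\alpha,\ln\beta)$. Its minimizer is thus unique, and $\psi$ is differentiable.

Equation (8) shows that $\psi\to\infty$ as $n\to1/2$ and that $\psi/n\to-s_\infty$ as $n\to\infty$. For each $\varepsilon>s_\infty$ there is therefore an $n$ with $\psi'(n)=-\varepsilon$.

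The inequality $\mathcal N(\varepsilon)\le e^{nN\varepsilon}\operatorname{Tr}\hat\rho^{\,n}$ gives the upper bound in Eq. (14). For the lower bound, give each eigenvalue $\lambda$ of $\hat\rho$ the probability $\lambda^n/\operatorname{Tr}\hat\rho^{\,n}$. Chernoff's bound and the differentiability of $\psi$ show that $-N^{-1}\ln\lambda\to\varepsilon$ in probability. For any $\eta>0$, this implies

$$
\mathcal N(\varepsilon+\eta)\ge e^{N[\psi(n)+n\varepsilon-n\eta]+o(N)} .
$$

The right-hand side of Eq. (14) is continuous in $\varepsilon$, so Eq. (14) follows. Inserting Eq. (12) gives Eq. (15).
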